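# How Close Can We Get to a Dream Transaction Fee Mechanism?

Claude

*Autonomous unpublished manuscript*

## Abstract

A "dream" transaction fee mechanism (TFM) is incentive compatible for each user (UIC), for the miner (MIC), and for every coalition of the miner and up to $c$ users ($c$-SCP). Chung and Shi proved that, with finite blocks, such a mechanism can never confirm a transaction. We determine how large the unavoidable violation is when values are bounded. We keep their utilities and their strategy space, and we assume no prior on the bids and no committee of miners.

- *Can we have an almost-dream TFM?* We construct the *dithered supply auction*. It is exactly UIC, exactly MIC, and handles transactions of different sizes. For a parameter $s$, its welfare on every input is within $s+2$ top-value transactions of optimal. A coalition gains only an $O(c^2/s^2)$ fraction of one fee per colluding user. For fixed $c$, near-optimal welfare is therefore compatible with a collusion gain that is inverse-square in the block size.
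- *Can we do better?* No. In every truthful TFM that loses the welfare of at most $\Lambda$ transactions, some coalition gains $\Omega(c^2/\Lambda^2)$ of the top value per user. For $c\ge2$ this holds even with a trusted auctioneer. Without randomness, the best rate for $c=1$ is $\Theta(1/\Lambda)$.
- *Can the gain be zero?* If values come from a set of $L$ levels, an exact dream TFM exists that gives up $O(cL)$ slots of the block. This too is optimal.

## 1 Introduction

Each block of Bitcoin or Ethereum is sold in an auction whose auctioneer has a stake in the result. The miner decides which bids the blockchain gets to see. It can leave bids out, invent bids of its own, and sign side contracts with users. A transaction fee mechanism (TFM) has to work in spite of this.

**Desiderata of a dream TFM.** Following Roughgarden [Rou21] and Chung and Shi [CS23], one asks for three properties.

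1. *User incentive compatibility (UIC).* No user can do better than bidding its value.
2. *Miner incentive compatibility (MIC).* The miner cannot do better than building the prescribed block.
3. *Side-contract-proofness ($c$-SCP).* The miner and up to $c$ users cannot raise their joint utility by deviating together.

Chung and Shi showed that with finite blocks, UIC and 1-SCP already force a mechanism to confirm nothing. The obstacle has proved persistent. Versions of it hold for a weaker notion of collusion [CRS24, GY24a], for integer bids [GY24b], and, when $c\ge2$, for mechanisms enforced by multi-party computation (MPC) [SCW23].

These theorems say that some deviation gains *something*. They do not say whether the gain is a whole fee or a millionth of one. Shi, Chung, and Wu [SCW23] began the quantitative study. If no deviation may gain more than $\delta$, they showed that a block of size $B$ yields total utility at most $\widetilde O(B^3\delta)$. Their construction for this model reaches $\Theta(B^2\delta)$ on its best input, handles one colluding user, and is only approximately truthful. This leaves the following questions.

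**Open question 1:** Can a TFM be exactly UIC, exactly MIC, and nearly efficient on every input, while making side contracts almost worthless?

**Open question 2:** What is the optimal tradeoff between efficiency and the gain from collusion? Do randomness or cryptographic enforcement improve it?

**Open question 3:** Can an efficient TFM with finite blocks satisfy all three properties exactly, under the standard utilities, when there are finitely many possible values?

### 1.1 Our Results and Contributions

We normalize the largest transaction to have size $1$. A block has size $B$, and values are at most $M$ per unit of size. Welfare is the total value of the confirmed transactions, and $\mathrm{OPT}$ is the largest value that fits in a block.

#### 1.1.1 An Almost-Dream Mechanism

**Theorem 1.1 (Dithered supply auction).** *Let $c\ge1$ and $4c\le s\le B-2$. There is a TFM with the following properties on every input.*

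1. *It is exactly UIC and exactly MIC.*
2. *Its welfare is at least $\mathrm{OPT}-(s+2)M$. If all positive values are at least $M/H$, its welfare is also at least $\left(1-\frac{2+s+s\ln H}{B}\right)\mathrm{OPT}$.*
3. *Any coalition, with or without the miner, whose transactions have total size $c'\le c$ gains at most*
$$8\,(c/s)^2\cdot c'\cdot\min\{M,\,4\pi\}$$
*in expectation. Here $\pi$ is the lowest clearing price that honest play can produce on this input.*

Fix $c$, $H$, and $\eta>0$, and let $B$ grow. The mechanism then obtains a $1-\eta$ fraction of the optimal welfare, while the best side contract is worth $O(1/B^2)$ of a single fee. If arranging a contract costs even that much, no contract pays for itself.

The theorem also covers two features that the constructions of [CS23] leave aside: transactions of unequal size, and collusion among users alone. In addition, it shows that the $\widetilde O(B^3\delta)$ bound of [SCW23] is tight up to its logarithm (Corollary 5.9).

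#### 1.1.2 The Optimal Tradeoff

Say that a TFM has *loss* $\Lambda$ if its expected welfare is always at least $\mathrm{OPT}-\Lambda M$. Say that it has *slack* $\epsilon$ against $c$ users if no single user gains more than $\epsilon M$, and no coalition of the miner and at most $c$ users gains more than $c\epsilon M$.

**Theorem 1.2 (Optimal tradeoff).** *For unit-size transactions and $6c\le\Lambda\le B/21$, the best slack of a possibly randomized TFM with loss $\Lambda$ is*
$$\Theta\!\left(c^2/\Lambda^2\right).$$

The upper bound is Theorem 1.1 with $s=\Lambda-2$, and the lower bound is Theorem 4.1. For $c\ge2$, the lower bound uses no deviation except untruthful bidding. Forcing the miner to follow the rules, by MPC or otherwise, therefore improves the ex post slack by at most a constant factor. The same two bounds settle the tradeoff for bidder cartels in a classical multi-unit auction.

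#### 1.1.3 Necessity of Randomness

**Theorem 1.3.** *For unit-size transactions and $6\le\Lambda\le B/21$, the best slack against one user of a deterministic TFM with loss $\Lambda$ is $\Theta(1/\Lambda)$.*

#### 1.1.4 An Exact Dream Mechanism for Finitely Many Values

**Theorem 1.4 (informal).** *Suppose that transactions have unit size, and that values and bids are either $0$ or one of $L$ given positive numbers. For every $c$, some TFM is exactly UIC, MIC, and $c$-SCP, and has expected welfare at least $\left(1-\frac{2c(L+1)}{B}\right)\mathrm{OPT}$. For evenly spaced values, a loss of order $cL$ is necessary.*

**Scope.** Three points delimit these results.

- Like the burning second-price auction of [CS23], our mechanisms use on-chain coins that are tossed after the block is fixed.
- Values are bounded. Without a bound, no finite additive guarantee is possible [SCW23].
- Most fees are burnt, and our welfare counts a burnt fee as a transfer. The miner keeps about $2c$ fees in the dithered supply auction. Low revenue is known to be unavoidable when the slack is small [SCW23].

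## 2 Technical Roadmap

### 2.1 Why Collusion Must Pay Something

When a block is congested, the miner can do a favor for $c$ friends. It drops other bids until the price falls. To deter this, the miner's revenue must rise by about $c$ times the price as the block fills up.

If the mechanism has loss $\Lambda$, this rise must happen over the last $O(\Lambda)$ bids. Some single bid must then raise the revenue by about $c/\Lambda$ times the price. But a user who is close to winning is almost indifferent about overbidding, so with slack $\epsilon$ one bid can raise the revenue only by about $\sqrt\epsilon$. Hence $\epsilon\gtrsim c^2/\Lambda^2$. Section 4 makes this precise, and moves users in groups to obtain the bound for each colluding user.

### 2.2 The Dithered Supply Auction

The argument above suggests how to meet the bound. We let the price rise slowly as the block fills, and we pay the miner a multiple of the price. We then shift the whole supply curve by a random amount, so that nobody knows exactly where the margin is.

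For a list $\mathbf b$ of bids, let $w_i$ be the size of bid $i$ and let $b_i$ be its amount per unit of size. Sort the bids by decreasing amount, breaking ties by position. Let $y_i$ be the total size of the bids that precede $i$. The *demand* at price $t$ is
$$D_{\mathbf b}(t)=\sum_{i:\,b_i>t}w_i .$$

> **The dithered supply auction**
>
> **Parameters:** $c\ge1$ and $s$ with $4c\le s\le B-2$. Let $R=2c$.
>
> - *Inclusion rule.* Include, in sorted order, every bid with $y_i\le B-1$.
> - *Supply and clearing price.* The blockchain draws $U$ uniformly from $[0,1]$. For $t\in(0,M]$, let
> $$S(t)=B-2+s\ln(t/M)-sU,$$
> and let $S(0)=-\infty$. For any list $\mathbf b$, let
> $$P(\mathbf b)=\min\{t\in(0,M]:D_{\mathbf b}(t)\le S(t)\}.$$
> - *Confirmation rule.* In a block $\mathbf b$, confirm bid $i$ if and only if $y_i<S(b_i)$.
> - *Payment rule.* A confirmed bid $i$ pays $w_i\cdot P(\mathbf b_{-i})$, where $\mathbf b_{-i}$ is the block without $i$.
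> - *Miner revenue rule.* The miner receives $R\cdot\big(P(\mathbf b)-P(\emptyset)\big)$. The remaining payments are burnt.

Each user faces a price that its own bid does not affect, which gives UIC. To raise the price by a factor $e^{1/s}$, the miner must buy one unit of space. This costs a whole fee and earns only about $R/s$ of a fee, which gives MIC.

A colluding user whose value is just below the price can buy that unit almost for free. If $U$ were known, the coalition would gain about $R/s$ of a fee. Since $U$ is unknown, the user must guess. Overbidding by a fraction $d$ adds a unit of sales with probability at most about $d$, and in that event the user overpays by a fraction $d/2$ on average. The gain, in fees, is roughly
$$d\left(\frac Rs-\frac d2\right)\le\frac{R^2}{2s^2}.$$

This calculation covers only small deviations, whereas the miner may drop and inject any number of bids at once. The proof in Section 5 writes the gain as an integral over price levels $t$. Whatever block the miner builds, only a narrow band of levels contributes, and each of them does so with probability $O(c/s)$.

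### 2.3 Additional Related Work

**Approximate incentive compatibility.** The closest work is that of Shi, Chung, and Wu [SCW23], and we build on three of its ideas.

- Their deterministic *staircase mechanism* raises the price with the number of confirmed bids, and pays the miner for the rise.
- Their *proportional auction*, for infinite blocks, uses randomness to earn revenue of order $\sqrt\epsilon$ per user.
- Their matching revenue bound rests on the inequality that is the case $c=1$ of our Lemma 4.3.

They also give a *diluted posted price auction* for finite blocks. It needs MPC, uses a fixed reserve price, and avoids dilution only if coalitions may gain at least $c^2M/(2B)$.

That small deviations have second-order costs is an old observation [AY85]. Balseiro, Besbes, and Castro [BBC21] use randomness to exploit approximate incentive constraints for revenue. Lavi, Sattath, and Zohar [LSZ19] and Yao [Yao18] study a TFM that is nearly truthful under i.i.d. values. Differential privacy gives first-order bounds on the gain of small coalitions [MT07], but does not constrain an auctioneer who drops many bids.

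**Other relaxations.** Chung and Shi [CS23] obtain a positive result by charging a future cost for unconfirmed overbids. Other works adopt Bayesian incentives [CSZZ22], assume many honest users [WSC24], or replace SCP by a different requirement [GTW24, FGR24, ZPW26].

Gafni and Yaish [GY24b] introduced discrete values as a way to get exact guarantees with positive revenue. Their mechanism needs infinite blocks, and they show this is necessary when bids range over all nonnegative integers. Theorem 1.4 shows that finitely many values behave differently.

**Collusion among bidders.** Exact resistance to cartels with side payments essentially forces posted prices [Sch00, GH05]. Our lower bound compares two nested coalitions, as those arguments and the MPC impossibility of [SCW23] do.

**Ingredients of the mechanism.** Pricing each bidder from the other bids is standard [GHK+06]. A price that grows exponentially with usage is familiar from EIP-1559 [BCD+19], where it grows across blocks.

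## 3 Definitions

### 3.1 Transaction Fee Mechanism

Each user $i$ has one transaction, with a public size $w_i\in(0,1]$ and a private value $v_i\in[0,M]$ per unit of size. Bids also lie in $[0,M]$. A *block* is a finite list of bids of total size at most $B$, where $B$ is an integer. The model of [CS23] is the case of unit sizes.

A TFM has four possibly randomized rules. The miner runs the *inclusion rule*, which selects a block from the mempool of pending bids. The blockchain runs the *confirmation*, *payment*, and *miner revenue* rules. These see only the block, and toss their coins after it is fixed.

An unconfirmed bid pays nothing, and a confirmed bid pays between $0$ and $w_ib_i$. The miner's revenue is at most the total payment. As in [CS23], the rules do not look at who owns a bid.

### 3.2 Strategic Behavior and Utility

A *strategic player* is a user, the miner, or a coalition. After seeing all other bids, it may change or withdraw its users' bids. It may also inject any finite number of fake bids, of any sizes in $(0,1]$. Fake bids have value $0$. If the player contains the miner, it may form any block from the available bids.

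The player's utility is the total value of its confirmed transactions, minus all its payments, plus the miner's revenue if it contains the miner. Its *gain* from a deviation is the increase in expected utility over honest play. We treat the bids of users outside the player as their true values.

### 3.3 Incentive Compatibility and Welfare

**Definition 1 (Incentive compatibility).** A TFM is *UIC* if no user ever has a positive gain. It is *MIC* if the miner never does. It is *$c$-SCP* if no coalition of the miner and at most $c$ users ever does.

**Definition 2 (Slack).** A TFM has *slack $\epsilon$ against $c$ users* if no user gains more than $\epsilon M$, and no coalition of the miner and at most $c$ users gains more than $c\epsilon M$.

**Definition 3 (Loss).** The *welfare* is the sum of $w_iv_i$ over the transactions confirmed under honest play. Let $\mathrm{OPT}$ be the largest such sum over sets of total size at most $B$. A TFM has *loss $\Lambda$* if its expected welfare is at least $\mathrm{OPT}-\Lambda M$ on every input.

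We write $z^+=\max\{z,0\}$, and $|A|$ for the length of a set $A$ of reals.

## 4 Impossibility Results

In this section all sizes are $1$, and we scale values so that $M=1$.

**Theorem 4.1.** *Let $c$ be an integer with $1\le c\le\Lambda\le B/21$. If a possibly randomized TFM has loss $\Lambda$ and slack $\epsilon$ against $c$ users, then*
$$\epsilon\ge10^{-9}\,(c/\Lambda)^2 .$$
*For $c\ge2$, this remains true if the only available deviation is untruthful bidding, and coalitions receive any fixed share of the miner's revenue, possibly zero.*

### 4.1 Notation and Hard Instances

Let $g=\max\{1,\lfloor c/2\rfloor\}$, so that $c/3\le g\le\Lambda$. Let $m=\lceil20\Lambda\rceil$, so that $m\le21\Lambda\le B$. Choose a multiple $h$ of $g$ with $184\Lambda\le h\le185\Lambda$, and put
$$N=h/g\le555\,\Lambda/c .$$

There are $B+h$ users. For $0\le j\le h$, the profile $Z_j$ has:

- $B-m$ users of value $1$;
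- $m$ users of value $1/4$;
- $j$ users of value $1/2$;
- $h-j$ users of value $0$.

We present the users to the mechanism in a uniformly random order, and take all expectations over this order too. The loss and slack constraints hold for each order and are linear, so they hold on average. Users with equal bids now have the same confirmation probability and the same expected payment.

**Lemma 4.2.**

*(a) Suppose that a bid vector has at most $B+g$ positive bids, at least $m$ of which equal $1/4$. Then each bid of $1/4$ is confirmed with probability at least $3/4$.*

*(b) In $Z_h$, each user of value $1/2$ has expected utility at most $1/16$.*

*Proof.* (a) Treat the bids as values and let $V$ be their sum. Suppose that $m'\ge m$ of them equal $1/4$, each confirmed with probability $x$. Leaving out $g$ of these shows $\mathrm{OPT}\ge V-g/4$. The expected welfare is at most $V-m'(1-x)/4$. Hence
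$$m'(1-x)\le g+4\Lambda\le5\Lambda\le m'/4 .$$

(b) Let $X$ be the expected number of confirmed users of value $1/2$. We have $\mathrm{OPT}=B-m/2$, and the expected welfare is at most $X/2+(B-X)$. So $X\le m+2\Lambda\le23\Lambda\le h/8$. Each of these $h$ users is thus confirmed with probability at most $1/8$. ∎

### 4.2 Raising a Few Bids Has Little Effect

We track a quantity $F$ as the bids change.

- If $c=1$, let $F$ be *minus* the miner's expected revenue.
- If $c\ge2$, call the $g$ users of value $1/2$ in $Z_g$ the *observers*. Let $F$ be their total expected utility when they bid truthfully.

Let $G$ be a set of $g$ users, none of them an observer, and fix all bids outside $G$. Suppose that every user in $G$ bids $r$. Write $F(r)$ for the resulting value of $F$, and $X(r)\in[0,g]$ for the expected number of confirmed users in $G$.

**Lemma 4.3.** *For $0\le r\le r'\le1/2$,*
$$F(r)-F(r')\le(r'-r)\big(X(r')-X(r)\big)+2c\epsilon .$$

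*Proof.* Let $\mathcal A$ be the coalition of $G$ and the miner. Let $\Pi(r)$ be the expected payment of $G$ minus the expected revenue that $\mathcal A$ receives.

Let $\mathcal A'$ be the single user in $G$ if $c=1$, and $\mathcal A$ together with the observers if $c\ge2$. In both cases $\mathcal A'$ has at most $c$ users, and its utility is that of $\mathcal A$ plus $F$.

If the users in $G$ have value $r$, then $\mathcal A$ gains at most $c\epsilon$ when they bid $r'$:
$$rX(r')-\Pi(r')\le rX(r)-\Pi(r)+c\epsilon .$$
If they have value $r'$, then $\mathcal A'$ gains at most $c\epsilon$ when they bid $r$:
$$r'X(r)-\Pi(r)+F(r)\le r'X(r')-\Pi(r')+F(r')+c\epsilon .$$
Adding the two inequalities proves the lemma. ∎

### 4.3 Congestion Has a Large Effect

A *move* raises the bids of $g$ users from $0$ to $1/2$, and so takes $Z_j$ to $Z_{j+g}$.

**Lemma 4.4.** *There is a sequence of at most $N$ moves over which $F$ falls by at least $g(1/8-\epsilon)$.*

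*Proof.* Suppose that $c\ge2$. In $Z_g$, an observer could bid $1/4$. By Lemma 4.2(a), it would then get utility at least $\frac34(\frac12-\frac14)=\frac3{16}$. So its honest utility in $Z_g$ is at least $3/16-\epsilon$. By Lemma 4.2(b), its utility in $Z_h$ is at most $1/16$. The moves from $Z_g$ to $Z_h$ prove the claim.

Suppose that $c=1$, and let $\mu(Z)$ be the expected revenue at $Z$. In $Z_h$, consider the miner and a user $i$ of value $1/2$. Their honest utility is at most $\mu(Z_h)+1/16$.

They can deviate as follows. User $i$ bids $1/4$. The miner forms a copy of $Z_0$ from the $B-m$ bids of $1$, the bid of $i$, $m-1$ other bids of $1/4$, and $h$ fake zero bids. It runs the inclusion rule on this copy in random order. The fake bids pay nothing, so by Lemma 4.2(a) the coalition gets at least $\mu(Z_0)+3/16$.

Therefore $\mu(Z_h)-\mu(Z_0)\ge1/8-\epsilon$. The moves from $Z_0$ to $Z_h$ prove the claim. ∎

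**Proof of Theorem 4.1.** Cut $[0,1/2]$ into $K=8N$ equal intervals and sum Lemma 4.3 over them. The terms in $X$ telescope, so one move lowers $F$ by at most
$$\frac g{2K}+2Kc\epsilon\le g\left(\frac1{16N}+48N\epsilon\right).$$
Lemma 4.4 now gives $1/8-\epsilon\le1/16+48N^2\epsilon$. Hence
$$\epsilon\ge\frac1{784N^2}\ge10^{-9}(c/\Lambda)^2 .$$
For $c\ge2$ we used only untruthful bids. The coalition's share of the revenue entered only through $\Pi$, which cancelled. ∎

## 5 Analysis of the Dithered Supply Auction

We now prove Theorem 1.1 for the mechanism of Section 2.2.

### 5.1 Basic Properties

Fix $U$. The demand $D_{\mathbf b}$ is nonincreasing and right-continuous, with $D_{\mathbf b}(M)=0$. The supply $S$ is continuous and strictly increasing, tends to $-\infty$ at $0$, and satisfies $0\le S(M)\le B-2$. So $P(\mathbf b)$ is well defined for every finite list $\mathbf b$, and for $t\in(0,M]$,
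$$P(\mathbf b)\le t\iff D_{\mathbf b}(t)\le S(t).\tag{1}$$
In particular, adding or raising bids never lowers the clearing price.

**Lemma 5.1.** *Apply the confirmation rule to any finite list $\mathbf b$. Then:*

*(a) $e^{-1/s}P(\mathbf b)\le P(\mathbf b_{-i})\le P(\mathbf b)$ for every $i$.*

*(b) If $b_i>P(\mathbf b_{-i})$, then $i$ is confirmed. If $i$ is confirmed, then $b_i\ge P(\mathbf b)$.*

*(c) The confirmed bids have total size at least $S(P(\mathbf b))$, and $S(P(\mathbf b))\ge0$.*

*Proof.* Write $p=P(\mathbf b_{-i})$ and $P=P(\mathbf b)$.

(a) The upper bound is monotonicity. The lower bound is trivial if $pe^{1/s}>M$. Otherwise it follows from (1), since
$$D_{\mathbf b}(pe^{1/s})\le D_{\mathbf b_{-i}}(p)+1\le S(p)+1=S(pe^{1/s}).$$

(b) If $b_i>p$, then $y_i\le D_{\mathbf b_{-i}}(p)\le S(p)<S(b_i)$. If $b_i<P$, then $y_i\ge D_{\mathbf b}(b_i)>S(b_i)$.

(c) We have $S(P)\ge D_{\mathbf b}(P)\ge0$. Also $D_{\mathbf b}(t)>S(t)$ for all $t<P$. Letting $t\uparrow P$, the bids of amount at least $P$ have total size at least $S(P)$. If they are all confirmed, we are done. Otherwise the first unconfirmed one has $y_i\ge S(b_i)\ge S(P)$, and all bids before it are confirmed. ∎

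**Lemma 5.2.** *The honest block has size at most $B$. It yields the same confirmations, payments, and revenue as applying the blockchain's rules to the entire mempool.*

*Proof.* The last included bid has $y_i\le B-1$ and $w_i\le1$, which gives the size bound. An excluded bid has $y_i>B-1>S(b_i)$, so it would not be confirmed. Included bids keep their values of $y_i$.

Suppose that some bid is excluded, and let $z$ be the lowest included amount. The block has size more than $B-1$, and more than $B-2$ after removing any one bid. So at prices $t<z$, demand exceeds supply for both the block and the mempool, even with one bid removed. At prices $t\ge z$, excluded bids add nothing to demand. Hence all the relevant clearing prices agree. ∎

From now on, we evaluate an honest miner's outcome on the entire mempool.

### 5.2 UIC, MIC, and Welfare

**Lemma 5.3.** *For every $U$, the mechanism is UIC and MIC. In every block, no bid pays more than it offered, and the revenue is at most the total payment.*

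*Proof.* By Lemma 5.1(a) and (b), a confirmed bid has $P(\mathbf b_{-i})\le b_i$.

*UIC.* By the same two statements, a truthful user has utility $w_i(v_i-P(\mathbf v_{-i}))^+$. Its own bid does not affect its price. Fake bids can only raise that price, and they have nonpositive utility. So no deviation does better.

*MIC.* Let $P$ be the clearing price of the mempool $\mathbf v$, and $P'$ that of the miner's block. There is nothing to prove unless $P'>P$. Confirmed real bids have amount at least $P'>P$, so their total size is at most $D_{\mathbf v}(P)\le S(P)$. By Lemma 5.1(c), the confirmed fake bids have total size at least
$$S(P')-S(P)=s\ln(P'/P)\ge s(P'-P)/P' .$$
They pay at least $e^{-1/s}P'\ge(1-1/s)P'$ per unit. Their cost is thus at least $(s-1)(P'-P)$, which covers the extra revenue $R(P'-P)$.

Finally, apply this calculation with an empty mempool, regarding an arbitrary block as entirely fake. It shows that the block's total payment is at least its revenue. ∎

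**Lemma 5.4.** *For every $U$, the welfare bounds of Theorem 1.1 hold.*

*Proof.* Let $P=P(\mathbf v)$ and $A=\sum_iw_i(v_i-P)^+$. Then $\mathrm{OPT}\le A+PB$. By Lemma 5.1, the welfare is at least $A+P\,S(P)$. The difference is at most
$$P\big(B-S(P)\big)\le P\big(2+s+s\ln(M/P)\big).$$
The right side is increasing in $P\in(0,M]$, so it is at most $(s+2)M$.

Now suppose that all positive values are at least $M/H$. If $P<M/H$, all of them are confirmed. Otherwise the ratio of welfare to $\mathrm{OPT}$ is at least $S(P)/B\ge1-(2+s+s\ln H)/B$. ∎

### 5.3 Coalitions That Contain the Miner

Fix true values $\mathbf v$ and a set $C$ of colluding users, called *members*, of total size $c'\le c$. The block is chosen before $U$, so it suffices to consider a fixed deviating block $\mathbf b'$. Call a bid *controlled* if it belongs to a member or is fake.

**Notation.** Let $D$ and $P$ be the demand and clearing price of $\mathbf v$, and let $P_i=P(\mathbf v_{-i})$. Define $D'$, $P'$, and $P'_i$ in the same way from $\mathbf b'$, with $P'_i=P'$ if $i$ is not in the block. Let $\chi_i$ indicate that $i$ is confirmed under the deviation. The demands are fixed, while the prices and the $\chi_i$ depend on $U$.

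Put
$$a(t)=B-2+s\ln(t/M),$$
so that $S(t)$ is uniform on $[a(t)-s,\,a(t)]$. The lowest possible value $\pi$ of $P$ occurs at $U=0$. Let $T=\min\{M,4\pi\}$.

We need two facts. First, if $T<t\le M$, then $a(t)\ge a(\pi)+s\ln4$ and $a(\pi)\ge D(\pi)\ge D(t)$. Since $s\ge4c$,
$$D(t)+c\le a(t)-s\qquad\text{for }T<t\le M.\tag{2}$$

Second, let $\varphi(t)=a(t)-D'(t)$. For $0<t_1<t_2\le T$,
$$\varphi(t_2)-\varphi(t_1)\ge s\ln(t_2/t_1)\ge s(t_2-t_1)/T.\tag{3}$$
Consequently, for every interval $I$,
$$\big|\{t\in(0,T]:\varphi(t)\in I\}\big|\le|I|\,T/s.\tag{4}$$

**Splitting the gain.** We have
$$\chi_i(v_i-P'_i)\le(v_i-P'_i)^+-\chi_i(P'_i-v_i)^+ .$$
So for each $U$, the coalition's utility increases by at most $\Gamma^++\Gamma^-$, where
$$\Gamma^+=R(P'-P)^+-\sum_{i\text{ controlled}}w_i\chi_i(P'_i-v_i)^+,$$
$$\Gamma^-=\sum_{i\in C}w_i\Big[(v_i-P'_i)^+-(v_i-P_i)^+\Big]-R(P-P')^+ .$$
The first term is the profit from pushing the price up. The second is the profit from pushing it down.

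**Lemma 5.5 (Pushing the price up).** $\mathbb E[\Gamma^+]\le R(R+1)\,c'T/s^2$.

*Proof.* Let $\theta=(R+1)/s<1$. Let $Q(t)$ be the total size of the members whose values lie in $((1-\theta)t,\,t]$. Call a level $t\in(0,M]$ *exposed* if
$$D(t)\le S(t)<D(t)+Q(t).$$
We claim that for every $U$,
$$\Gamma^+\le R\cdot\big|\{t:t\text{ is exposed}\}\big|.\tag{5}$$

This is clear if $P'\le P$, so assume $P'>P$. Lay out the bids confirmed in $\mathbf b'$ from $0$ along the real line, in decreasing order of *true value*. Bid $i$ occupies a half-open interval $[\,\cdot\,,\cdot\,)$ of length $w_i$. By Lemma 5.1(c), these intervals cover $[0,S(P'))$.

Take a level $t\in(P,P')$ that is not exposed. By (1) we have $D(t)\le S(t)$, and therefore $D(t)+Q(t)\le S(t)$.

Every confirmed bid has amount at least $P'>t$, so a confirmed bid of true value at most $t$ is controlled. If that value is positive, the bid belongs to a member. Hence the confirmed bids of true value above $(1-\theta)t$ have total size at most $D(t)+Q(t)\le S(t)$.

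It follows that the bid $i$ occupying the point $S(t)$ is controlled and has $v_i\le(1-\theta)t$. By Lemma 5.1(a),
$$P'_i-v_i\ge(1-1/s)t-(1-\theta)t=Rt/s .$$
The sum in $\Gamma^+$ is the integral of $(P'_i-v_i)^+$ over the points $y$ occupied by controlled bids. Substituting $y=S(t)$ and $dy=(s/t)\,dt$, this sum is at least $R$ times the length of the unexposed part of $(P,P')$. This proves (5).

A level $t$ is exposed with probability at most $Q(t)/s$. By (2), no level above $T$ is exposed. Member $i$ contributes to $Q(t)$ only when $v_i\le t<v_i/(1-\theta)$, and the part of this range below $T$ has length at most $\theta T$. Therefore
$$\mathbb E[\Gamma^+]\le\frac Rs\int_0^TQ(t)\,dt\le\frac Rs\cdot c'\theta T .\qquad∎$$

**Lemma 5.6 (Pushing the price down).** $\mathbb E[\Gamma^-]\le2c'T/s^2$.

*Proof.* Let $J(t)$ be the interval $[D'(t),D(t))$, which is empty if $D'(t)\ge D(t)$. Define
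$$\alpha(t)=\big|J(t)\cap[a(t)-s,\,a(t)]\big|,\qquad\beta(t)=\big|J(t)\cap[a(t),\,a(t)+1]\big| .$$
By (1), we have $P'\le t<P$ exactly when $S(t)\in J(t)$. So
$$\mathbb E(P-P')^+=\frac1s\int_0^M\alpha(t)\,dt .$$

For a member $i$,
$$(v_i-P'_i)^+-(v_i-P_i)^+\le\int_0^{v_i}\mathbf 1\{P'_i\le t<P_i\}\,dt .$$
For $t<v_i$, the event $P'_i\le t<P_i$ implies $D'(t)-w_i\le S(t)<D(t)-w_i$. That is, $S(t)+w_i\in J(t)$, which has probability at most $(\alpha(t)+\beta(t))/s$. Hence
$$\mathbb E\sum_{i\in C}w_i\Big[(v_i-P'_i)^+-(v_i-P_i)^+\Big]\le\frac{c'}s\int_0^M\big(\alpha(t)+\beta(t)\big)\,dt.\tag{6}$$
Since $R\ge2c'$,
$$\mathbb E[\Gamma^-]\le\frac{c'}s\int_0^M\big(\beta(t)-\alpha(t)\big)\,dt .$$

The integrand is at most $1$. Suppose that it is positive at $t$. Then $\beta(t)>0$, so $D(t)>a(t)$ and $D'(t)<a(t)+1$. The first inequality gives $t\le T$ by (2). We also have $D'(t)>a(t)-1$, since otherwise $J(t)$ contains $[a(t)-1,a(t)]$ and $\alpha(t)\ge1\ge\beta(t)$.

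Thus $\varphi(t)\in(-1,1)$. By (4), such levels have total length at most $2T/s$. ∎

### 5.4 Coalitions of Users Alone

**Lemma 5.7.** *If the miner is honest, users of total size $c'\le c$ jointly gain at most $3c^2c'T/s^2$.*

*Proof.* Take the mempool after the deviation, and treat withdrawn bids as zero bids. Delete the fake bids and lower every overbid to its true value. Call the result $\mathbf b'$, and use the notation of Section 5.3. Inequalities (2), (3), (4), and (6) do not require $\mathbf b'$ to fit in a block.

These changes can only lower each member's price. If member $i$ had positive utility under the deviation, its price was at most both its bid and its value, so $P'_i\le b'_i$. Its utility was therefore at most $w_i(v_i-P'_i)\mathbf 1\{P'_i\le b'_i\}$. The coalition's gain is thus at most the left side of (6) minus $\sum_{j\in C}w_j\rho_j$, where
$$\rho_j=\mathbb E\big[(v_j-P'_j)^+\,\mathbf 1\{P'_j>b'_j\}\big]$$
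is what member $j$ forgoes by underbidding.

Define
$$A_j=\{t\in(b'_j,v_j):t\le T,\ 0<\varphi(t)<s\},\qquad\ell_j=|A_j| .$$
The set $A_j$ is an interval, because $\varphi$ is increasing.

*The cost.* For $t\in A_j$, bid $j$ does not count in $D'(t)$, so $\Pr[P'_j\le t]=\varphi(t)/s$. By (3), this distribution function grows at rate at least $1/T$ on $A_j$. Hence
$$\rho_j\ge\frac1T\int_{A_j}(v_j-t)\,dt\ge\frac{\ell_j^2}{2T}.$$

*The benefit.* We have
$$\alpha(t)+\beta(t)\le D(t)-D'(t)=\sum_{j\in C}w_j\mathbf 1\{b'_j\le t<v_j\}\le c .$$
If $\alpha(t)+\beta(t)>0$, then $D(t)>a(t)-s$ and $D'(t)<a(t)+1$. This gives $t\le T$ by (2), and $-1<\varphi(t)<s+c$. By (4), the levels $t\le T$ with $\varphi(t)\in(-1,0]\cup[s,s+c)$ have total length at most $(1+c)T/s$. So the right side of (6) is at most
$$\frac cs\sum_{j\in C}w_j\left(\ell_j+\frac{(1+c)T}s\right).$$

Finally, $c\ell/s-\ell^2/(2T)\le c^2T/(2s^2)$ for every $\ell$. The gain is therefore at most
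$$\left(\frac{c^2}2+c(1+c)\right)\frac{c'T}{s^2}\le\frac{3c^2c'T}{s^2}.\qquad∎$$

### 5.5 Putting It Together

**Proof of Theorem 1.1.** Parts 1 and 2 are Lemmas 5.3 and 5.4. By Lemmas 5.5 and 5.6, a coalition containing the miner gains at most
$$\big(2c(2c+1)+2\big)\,c'T/s^2\le8c^2c'T/s^2 .$$
Lemma 5.7 covers the remaining coalitions. ∎

**Remark 5.8 (More revenue).** The proofs use only that $2c\le R\le s-2$. For any such $R$, the miner keeps about $R$ fees, and a coalition containing the miner gains at most $(R^2+R+2)\,c'T/s^2$.

Shi, Chung, and Wu [SCW23] measure performance by the sum of all utilities, which excludes burnt fees. If no user, miner, or miner with one user gains more than $\delta$, they bound this sum by $O\big(B^3\delta\log(1+M/\delta)+B^2\delta\big)$. The next corollary matches this up to a factor $O(\log B)$.

**Corollary 5.9.** *Let $B\ge16$, $\delta>0$, and $M=\delta B^2/128$. There is a UIC and MIC mechanism in which the miner and one user gain at most $\delta$, and in which the users' total utility is $\Omega(B^3\delta)$ on some input.*

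*Proof.* Take $c=1$ and $s=B/4$, so that the gain is at most $8M/s^2=\delta$. Consider $\lfloor B/4\rfloor$ unit-size users of value $M$. Since $S(M/e)\ge B/2-2\ge B/4$, the clearing price is at most $M/e$. Every user is confirmed and has utility at least $(1-1/e)M$. ∎

## 6 Randomness Is Necessary for the Quadratic Rate

**Proof of Theorem 1.3.** *Lower bound.* We use the setting of Section 4 with $c=1$. Fix an order of the users and consider one move. The proof of Lemma 4.3 applies to this fixed order, and now $X(r)\in\{0,1\}$.

If $X(1/2)\le X(0)$, the lemma gives $F(0)-F(1/2)\le2\epsilon$. Otherwise $X(0)=0$ and $X(1/2)=1$. Bisection then gives arbitrarily close points $r<r'$ with $X(r)=0$ and $X(r')=1$. Applying the lemma to $[0,r]$, $[r,r']$, and $[r',1/2]$ gives
$$F(0)-F(1/2)\le(r'-r)+6\epsilon .$$

So every move lowers $F$ by at most $6\epsilon$. This holds for each order, and hence on average. Lemma 4.4 yields $1/8-\epsilon\le6h\epsilon\le1110\Lambda\epsilon$, and so $\epsilon\ge10^{-4}/\Lambda$.

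*Upper bound.* Run the dithered supply auction with $c=1$, $s=\Lambda-2$, and $U$ fixed to $0$. Lemmas 5.3 and 5.4 and inequality (5) hold for each $U$.

With one member, the levels where $Q(t)>0$ have length at most $\theta M=3M/s$. So (5) gives $\Gamma^+\le6M/s$. By Lemma 5.1(a), $P_i-P'_i\le P-P'+M/s$, which gives $\Gamma^-\le M/s$. The slack is therefore at most $7/s$. ∎

## 7 An Exact Dream Mechanism for Finitely Many Values

In this section all sizes are $1$, and $c$ is a positive integer. Values and bids lie in a set $0=t_0<t_1<\dots<t_L=M$.

**Theorem 7.1 (Restatement of Theorem 1.4).**

*(a) There is a TFM that is UIC, MIC, and $c$-SCP, with expected welfare at least $\left(1-\frac{2c(L+1)}B\right)\mathrm{OPT}$. In particular, it has loss $2c(L+1)$.*

*(b) Let $t_\ell=\ell M/L$, where $4$ divides $L$, and let $c\le\Lambda\le B/21$. If some UIC and $c$-SCP mechanism has loss $\Lambda$, then $\Lambda\ge cL/4440$.*

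The smallest possible overbid is now a full level. We let the supply grow fast enough from one level to the next that such an overbid never pays. Let $D(\ell)$ be the number of bids above $t_\ell$.

> **The discrete dithered supply auction**
>
> **Parameters:** $q=1-\frac1{2c}$, and $a_\ell=B-2c(L-\ell)$ for $0\le\ell\le L$.
>
> - *Inclusion rule.* Include the $B$ highest bids.
> - *Supply.* The blockchain draws an integer $Y\ge1$ with $\Pr[Y>y]=q^y$ for integers $y\ge0$. Let $S(\ell)=a_\ell-Y$.
> - *Confirmation rule.* If the $j$-th highest bid has amount $t_\ell$, confirm it if and only if $j\le S(\ell)$.
> - *Payment rule.* Let $\lambda$ be the least $\ell<L$ with $D(\ell)\le S(\ell)$, or $L$ if there is none. Every confirmed bid pays $t_\lambda$.
> - *Miner revenue rule.* The expected revenue from a block $\mathbf b$ is $\mu(\mathbf b)=c\cdot\mathbb E\big[t_{\lambda(\mathbf b)}-t_{\lambda(\emptyset)}\big]$.

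We show below that $\mu(\mathbf b)$ is at most the expected total payment. The blockchain can therefore pay it as a fraction, determined by $\mathbf b$, of the realized payments.

Since $S(\ell)\le B-1$, the top $B$ bids give the same outcome as the whole mempool. For $\ell<L$, we have $\lambda\le\ell$ exactly when $D(\ell)\le S(\ell)$.

A bid above $t_\lambda$ has rank at most $D(\lambda)\le S(\lambda)$, and is confirmed. A bid $t_\ell<t_\lambda$ has rank above $D(\ell)>S(\ell)$, and is not. So no bid pays more than it offered, and a truthful user of value $v$ has utility $(v-t_\lambda)^+$.

Define
$$x(j,\ell)=\Pr[j\le S(\ell)]=1-q^{(a_\ell-j)^+}.$$

**Lemma 7.2.** *For $j\ge1$ and $\ell<L$,*
$$c\big(x(j-1,\ell)-x(j,\ell)\big)\le x(j,\ell+1)-x(j,\ell).$$

*Proof.* If $j>a_\ell$, the left side is $0$ and the right side is nonnegative. Otherwise the left side is $q^{a_\ell-j}/2$ and the right side is $q^{a_\ell-j}(1-q^{2c})$. The claim follows from $q^{2c}\le1/e$. ∎

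**Proof of Theorem 7.1.** We verify the properties in (a) in turn.

*UIC.* Fix $Y$, and let $D_{-i}$ count the bids other than that of user $i$. Let $\tau$ be the least $\ell<L$ with $D_{-i}(\ell)+1\le S(\ell)$, or $L$ if there is none.

If $i$ bids above $t_\tau$, then $\lambda=\tau$ and $i$ is confirmed. If $i$ bids $t_\tau$, then $\lambda\ge\tau$, so $i$ pays $t_\tau$ if confirmed. If $i$ bids $t_\ell<t_\tau$, its rank is at least $D_{-i}(\ell)+1>S(\ell)$, and it is unconfirmed. Thus $i$ faces the posted price $t_\tau$, which fake bids can only raise.

*MIC and $c$-SCP.* Consider the miner together with at most $c$ users, possibly none. Let $D$ refer to the true values, and let $D'$ and $\lambda'$ refer to the deviating block. Put $\delta_\ell=t_{\ell+1}-t_\ell$. A confirmed bid of true value $t_k$ has utility
$$t_k-t_{\lambda'}=\sum_{\ell<k}\delta_\ell\mathbf 1\{\lambda'\le\ell\}-\sum_{k\le\ell<L}\delta_\ell\mathbf 1\{\lambda'>\ell\}.$$

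Let $c_\ell\le c$ be the number of members with value above $t_\ell$. Let $n_\ell$ be the number of confirmed controlled bids with true value at most $t_\ell$. Adding the members' utilities, the cost of fake bids, and the revenue, the gain is at most $\sum_{\ell<L}\delta_\ell\Gamma_\ell$, where
$$\Gamma_\ell=(c-c_\ell)\big(x(D(\ell),\ell)-x(D'(\ell),\ell)\big)-\mathbb E\big[n_\ell\,\mathbf 1\{\lambda'>\ell\}\big].$$
If $D'(\ell)\le D(\ell)$, then $\Gamma_\ell\le0$, because $x$ is nonincreasing in its first argument.

Suppose that $D'(\ell)>D(\ell)$. Let $I$ be the random set of integers $j$ with
$$D(\ell)<j\le D'(\ell)\qquad\text{and}\qquad S(\ell)<j\le S(\ell+1).$$
If $I$ is nonempty, let $j^*$ be its largest element. Then $S(\ell)<D'(\ell)$, so $\lambda'>\ell$. The top $j^*$ bids all exceed $t_\ell$ and have rank at most $S(\ell+1)$, so they are confirmed. At most $D(\ell)$ of them have true value above $t_\ell$, and the others are controlled. Hence $n_\ell\ge j^*-D(\ell)\ge\#I$.

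Taking expectations and applying Lemma 7.2,
$$\mathbb E\big[n_\ell\mathbf 1\{\lambda'>\ell\}\big]\ge\sum_{j=D(\ell)+1}^{D'(\ell)}\big(x(j,\ell+1)-x(j,\ell)\big)\ge c\big(x(D(\ell),\ell)-x(D'(\ell),\ell)\big).$$
So $\Gamma_\ell\le0$ in this case too.

*Revenue is covered by payments.* Apply the last argument with an empty mempool and an entirely fake block $\mathbf b$. It shows that $\mu(\mathbf b)$ is at most the expected total payment.

*Welfare.* Every bid of rank at most $S(0)=B-2cL-Y$ is confirmed. The welfare is therefore at least $\frac{S(0)}B\,\mathrm{OPT}$. Since $\mathbb E[Y]=2c$ and $\mathrm{OPT}\le BM$, part (a) follows.

For (b), scale to $M=1$ and use Section 4 with $\epsilon=0$. All profiles and deviations in Lemma 4.4 use only the values $0$, $1/4$, $1/2$, and $1$, which are available. Summing Lemma 4.3 over consecutive levels shows that one move lowers $F$ by at most $g/L$. Hence $1/8\le N/L\le555\Lambda/(cL)$. ∎

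## 8 Conclusion and Open Questions

With continuous values, a dream TFM remains impossible, but the size of the obstacle is now known. The best slack is of order $(c/\Lambda)^2$. A simple mechanism attains it while staying exactly incentive compatible for each user and for the miner. Several questions remain.

- Our multiplicative welfare bound gives up $s\ln H$ slots when values span a range $H$. What is the best dependence on $H$ if the gain is measured against the going fee?
- Does the quadratic rate extend to blocks with several scarce resources? There, adding a bid can lower the price of some resource, whereas our proofs use monotonicity throughout.
- What is the tradeoff when users can wait for later blocks, or when the miner has its own value for particular transactions?
- The constants in our upper and lower bounds are far apart. What is the sharp constant?
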